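\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\BSC}{BSC}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ws}{W^{\mathrm s}}
\newcommand{\Wp}{W^{\mathrm p}}

\begin{document}

\title{A Pencil-and-Paper Bound on the\\ Scaling Exponent of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling exponent $\mu$ describes how quickly the rate of a polar code
approaches capacity as the block length grows. For binary memoryless
symmetric channels, the best upper bound we know of is $\mu\le4.63$, due to
Wang, Lin, Vardy, and Gabrys. It rests on a numerical convex envelope,
interval arithmetic, and power iteration. We give a short proof that can be
checked by hand. Its one potential function is explicit: the product of the
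Bhattacharyya parameter and the $\chi^2$-capacity, raised to the power $5/7$.
The proof yields the slightly stronger bound $\mu\le4.6$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{olar codes} achieve the capacity $I(W)$ of every binary
memoryless symmetric (BMS) channel $W$ \cite{Ari09}. To use them at a finite
block length $N$, one needs to know how much rate must be given up. With the
error probability held fixed, the loss decays polynomially in $N$. It is
written as $N^{-1/\mu}$, and $\mu$ is called the \emph{scaling exponent}.

The known bounds over BMS channels are as follows. Guruswami and Xia
\cite{GX15} showed that $\mu$ is finite. Hassani, Alishahi, and Urbanke
\cite{HAU14} showed that $3.579\le\mu\le6$. Goldin and Burshtein \cite{GB14}
obtained $\mu\le5.702$. Mondelli, Hassani, and Urbanke \cite{MHU16} obtained
$\mu\le4.714$. Wang, Lin, Vardy, and Gabrys \cite{WLVG22} obtained
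$\mu\le4.63$. The last two bounds depend on large computations.

Our purpose is to prove $\mu\le4.63$, and in fact $\mu\le4.6$, without a
computer. The idea is to measure a channel by two parameters. The
Bhattacharyya parameter $Z$ vanishes on the noiseless channel and is squared
by parallel combination. The $\chi^2$-capacity $T$ vanishes on the useless
channel and is squared by serial combination. We show that each polarization
step multiplies the average of $(ZT)^{5/7}$ by at most $0.86$.

Several ingredients come from earlier work. The two squaring rules are
classical \cite[Chapter~4]{RU08}. Burshtein and Miller \cite{BM02} analyzed
belief propagation through the expected soft bit, which is equivalent to $T$.
Wang, Kulkarni, and Poor \cite{WKP07} tracked it jointly with $Z$ to bound the
thresholds of low-density parity-check codes. Powers of $Z(1-Z)$ serve as
potentials in \cite{HAU14,GX15}, and our passage from a potential to a code
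adapts \cite[Section~III-B]{MHU16}. What we add is the potential $(ZT)^{5/7}$
and the inequalities that make it contract.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:old} recalls the old
proofs, for comparison only. Section~\ref{sec:two} bounds $Z$ and $T$ after one
step. Section~\ref{sec:eigen} derives the factor $0.86$.
Section~\ref{sec:wrap} proves the main theorem.

\section{Preliminary}\label{sec:pre}

\subsection{Channel decomposition and two parameters}

Write $\bar p\coloneqq1-p$. Every BMS channel $W$ is equivalent to a mixture
of binary symmetric channels (BSCs): it draws a random $p\in[0,1/2]$, reveals
$p$, and sends the input through $\BSC(p)$ \cite[Chapter~4]{RU08}. Put
$X\coloneqq2\sqrt{p\bar p}\in[0,1]$ and define
\[
  Z(W)\coloneqq\E[X],\qquad
  T(W)\coloneqq\E[1-X^2]=\E[(1-2p)^2],\qquad
  S(W)\coloneqq Z(W)\,T(W).
\]
All three lie in $[0,1]$. We abbreviate $Z(W)$ and $T(W)$ to $Z$ and $T$.

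The capacity of $\BSC(p)$ is $\sum_{k\ge1}(1-2p)^{2k}/(2k(2k-1)\ln2)$. The
coefficients are positive and sum to $1$, so this is at most $(1-2p)^2$.
Averaging over $p$ gives
\begin{equation}\label{eq:IT}
  I(W)\le T(W).
\end{equation}

\subsection{Channel synthesis}

Ar\i kan's kernel
$\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]$ turns two copies of
$W$ into the \emph{serial combination} $\Ws$ and the \emph{parallel
combination} $\Wp$, also known as $W^-$ and $W^+$. Let $p$ and $q$ be the
independent crossover probabilities drawn by the two copies, and let
$r\coloneqq p\bar q+\bar pq$. Given $p$ and $q$, the channel $\Ws$ is
$\BSC(r)$. The channel $\Wp$ is $\BSC(p\bar q/r)$ with probability $r$ and
$\BSC(pq/\bar r)$ with probability $\bar r$.

Put $Y\coloneqq2\sqrt{q\bar q}$, an independent copy of $X$, and
$F\coloneqq2\sqrt{r\bar r}$. Since $1-2r=(1-2p)(1-2q)$,
\begin{equation}\label{eq:F}
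  1-F^2=(1-X^2)(1-Y^2).
\end{equation}
Inside expectations, $0/0$ is read as $0$.

\begin{lem}\label{lem:children}
For every BMS channel $W$,
\[
  Z(\Ws)=\E[F],\qquad T(\Ws)=T^2,\qquad
  Z(\Wp)=Z^2,\qquad T(\Wp)=1-\E\Bigl[\frac{X^2Y^2}{F^2}\Bigr].
\]
\end{lem}

\begin{proof}
The first equality is the definition, and the second follows from
\eqref{eq:F}. Given $p$ and $q$ with $r>0$, the two components of $\Wp$ have
Bhattacharyya parameters $XY/(2r)$ and $XY/(2\bar r)$, with weights $r$ and
$\bar r$. Their mean is $XY$ and their mean square is
$X^2Y^2/(4r\bar r)=X^2Y^2/F^2$. If $r=0$, then $p=q=0$ and both quantities are
$0$. Now average over $p$ and $q$.
\end{proof}

\subsection{Polar codes and the scaling exponent}

Let $W_0\coloneqq W$, and let $W_{n+1}$ be $W_n^{\mathrm s}$ or
$W_n^{\mathrm p}$ according to a fair coin. Thus $W_n$ is a uniformly chosen
one of the $N=2^n$ synthetic channels. We use two facts from \cite{Ari09}.
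\begin{itemize}
\item Capacity is conserved: $I(\Ws)+I(\Wp)=2I(W)$. Hence $\E[I(W_n)]=I(W)$.
\item For any set of synthetic channels, consider the polar code that sends
  information over that set. Its block error probability under successive
  cancellation (SC) decoding is at most the sum of their Bhattacharyya
  parameters.
\end{itemize}
The scaling exponent $\mu$ is the infimum of the numbers $m>0$ with the
following property. For each $P_{\mathrm e}\in(0,1)$ there is a constant $C$
such that, for every BMS channel $W$ and every $N=2^n$, some polar code of
length $N$ has rate at least $I(W)-CN^{-1/m}$ and SC block error probability
at most $P_{\mathrm e}$.

\section{Old Proofs of $\mu\le4.714$ and $\mu\le4.63$}\label{sec:old}

\subsection{Numerical eigenfunctions}

Both old proofs look for a potential, or \emph{eigenfunction}, $\psi$ such that
\[
  \psi(\Ws)+\psi(\Wp)\le2\lambda\,\psi(W).
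\]
The \emph{eigenvalue} $\lambda$ then gives $\mu\le1/\log_2(1/\lambda)$.

In \cite{MHU16}, $\psi$ is a function of $Z$ found by power iteration. It has
to accommodate every value of $Z(\Ws)$ between $Z\sqrt{2-Z^2}$, attained by
BSCs, and $2Z-Z^2$, attained by binary erasure channels (BECs). In
\cite{WLVG22}, the lower end is raised for channels that are themselves
parallel combinations. This takes a tri-convex envelope on a
$200\times200\times200$ mesh, certified by interval arithmetic. A two-state
power iteration on about $10^6$ nodes then gives $\lambda\approx0.860715$ at
those nodes.

\subsection{Road map to a shorter proof}

A power of $ZT$ increases with both $Z$ and $T$, so we need only upper bounds
on the parameters of $\Ws$ and $\Wp$. The BEC bounds $Z(\Ws)\le2Z-Z^2$ and
$T(\Wp)\le2T-T^2$ are too weak on their own. For example, at $Z=T=0.6$ they
allow both children to keep $84\%$ of $S(W)$, and $0.84^{5/7}>0.88$. The cause
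is the surplus
\[
  \Delta\coloneqq Z+T-1=\E[X(1-X)]\ge0,
\]
which is zero exactly for BECs. However, a large surplus also forces both BEC
bounds to be loose. The next section shows that it does so in the same way for
$Z$ and for $T$; see Table~\ref{tab:compare}.

\begin{table}[ht]
\caption{The two combinations exchange the roles of $Z$ and $T$.}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cc}
\toprule
serial combination & parallel combination\\
\midrule
$T(\Ws)=T^2$ & $Z(\Wp)=Z^2$\\
$Z(\Ws)\le2Z-Z^2-J(1-X)$ & $T(\Wp)=2T-T^2-J(1-X^2)$\\
$7\sqrt{J(1-X)}\ge10\Delta-Z$ & $7\sqrt{J(1-X^2)}\ge10\Delta-T$\\
\bottomrule
\end{tabular}
\end{table}

\section{Two-Parameter Channel Inequalities}\label{sec:two}

\subsection{Slack in the erasure bounds}

For a random variable $\xi\in[0,1]$ with an independent copy $\eta$, define
the number
\[
  J(\xi)\coloneqq\E\Bigl[\frac{\xi\eta(1-\xi)(1-\eta)}{1-\xi\eta}\Bigr]
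  =\sum_{k\ge1}\bigl(\E[\xi^k(1-\xi)]\bigr)^2 .
\]
The second form comes from the geometric series and independence.

\begin{lem}\label{lem:slack}
$Z(\Ws)\le2Z-Z^2-J(1-X)$ and $T(\Wp)=2T-T^2-J(1-X^2)$.
\end{lem}

\begin{proof}
Let $G\coloneqq X+Y-XY=1-(1-X)(1-Y)$, so that $\E[G]=2Z-Z^2$. Expanding
\eqref{eq:F} gives $F^2=G^2-2XY(1-X)(1-Y)$. Therefore
\[
  F\le\frac{G^2+F^2}{2G}=G-\frac{XY(1-X)(1-Y)}{1-(1-X)(1-Y)}.
\]
Also by \eqref{eq:F},
\[
  \frac{X^2Y^2}{F^2}
  =X^2Y^2+\frac{X^2Y^2(1-X^2)(1-Y^2)}{1-(1-X^2)(1-Y^2)},
\]
and $\E[X^2Y^2]=(1-T)^2$. A denominator vanishes only if $X=Y=0$, and then
every term is $0$. Take expectations and apply Lemma~\ref{lem:children}.
\end{proof}

\subsection{Surplus forces slack}

\begin{lem}\label{lem:surplus}
$7\sqrt{J(1-X)}\ge10\Delta-Z$ and $7\sqrt{J(1-X^2)}\ge10\Delta-T$.
\end{lem}

\begin{proof}
For $0<\rho<1$, the sequence $(\rho^{k-1}\sqrt{1-\rho^2})_{k\ge1}$ is a unit
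vector. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
  \sqrt{J(\xi)}
  \ge\sqrt{1-\rho^2}\,\sum_{k\ge1}\rho^{k-1}\E[\xi^k(1-\xi)]
  =\sqrt{1-\rho^2}\;\E\Bigl[\frac{\xi(1-\xi)}{1-\rho\xi}\Bigr].
\end{equation}

First take $\xi=1-X$ and $\rho=1/2$. As $7\sqrt3>12.1$,
\[
  7\sqrt{J(1-X)}\ge12.1\,\E\Bigl[\frac{X(1-X)}{1+X}\Bigr]
  \ge\E[X(9-10X)]=10\Delta-Z.
\]
The second inequality holds because
\[
  12.1(1-X)-(9-10X)(1+X)=10X^2-11.1X+3.1,
\]
whose discriminant $123.21-124$ is negative.

Next take $\xi=1-X^2$ and $\rho=4/5$ in \eqref{eq:CS}. As $7\cdot3>20$,
\[
  7\sqrt{J(1-X^2)}\ge20\,\E\Bigl[\frac{X^2(1-X^2)}{1+4X^2}\Bigr]
  \ge\E[(1-X)(9X-1)]=10\Delta-T.
\]
The second inequality holds because
\[
  20X^2(1+X)-(9X-1)(1+4X^2)=(1-X)(1-4X)^2\ge0.\qedhere
\]
\end{proof}

\section{An Explicit Eigenfunction}\label{sec:eigen}

\subsection{Reduction to one variable}

Define
\[
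  U(x)\coloneqq x+x^2+x\bar x\,(0.2x+0.5x^2),\qquad 0\le x\le1.
\]

\begin{lem}\label{lem:reduce}
Suppose $S(W)>0$ and let $x\coloneqq Z/(Z+T)$. Then
\[
  S(\Wp)\le U(x)\,S(W)\qquad\text{and}\qquad S(\Ws)\le U(\bar x)\,S(W).
\]
\end{lem}

\begin{proof}
Put $w\coloneqq x\bar x$ and $J\coloneqq J(1-X^2)$. From
$(\sqrt J-0.7w)^2\ge0$ and Lemma~\ref{lem:surplus},
\[
  J\ge1.4w\sqrt J-0.49w^2\ge2w\Delta-0.2wT-0.49w^2.
\]
We have $Z=(1+\Delta)x$ and $T=(1+\Delta)\bar x$. So
Lemmas~\ref{lem:children} and~\ref{lem:slack} give
\begin{align*}
  \frac{S(\Wp)}{S(W)}
  &=\frac{x}{\bar x}\,(2T-T^2-J)\\
  &\le2x(1+\Delta)-w(1+\Delta)^2-2x^2\Delta+0.2xw(1+\Delta)+0.49x^2w\\
  &=U(x)-w(\Delta-0.1x)^2,
\end{align*}
where the last line uses $w=x-x^2$. This proves the first bound. For the
second, $S(\Ws)/S(W)\le(\bar x/x)(2Z-Z^2-J(1-X))$, and the same computation
applies with $(Z,x)$ and $(T,\bar x)$ exchanged.
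\end{proof}

\subsection{The eigenvalue}

All decimals below are exact numbers.

\begin{lem}\label{lem:onevar}
$U(x)^{5/7}+U(\bar x)^{5/7}<1.72$ for all $x\in[0,1]$.
\end{lem}

\begin{proof}
Put $w\coloneqq x\bar x\in[0,1/4]$ and $t\coloneqq0.4(x-\bar x)$, so that
$t^2=0.16(1-4w)$. By H\"older's inequality,
\[
  \bigl(U(x)^{5/7}+U(\bar x)^{5/7}\bigr)^7\le A^5B^2,
\]
where
\[
  A\coloneqq\frac{U(x)}{1+t}+\frac{U(\bar x)}{1-t},\qquad
  B\coloneqq(1+t)^{5/2}+(1-t)^{5/2}.
\]
We bound $A$ and $B$ by linear functions of $w$.

The definition of $U$ gives $U(x)+U(\bar x)=2-1.3w-w^2$ and
$U(x)-U(\bar x)=(x-\bar x)(2+0.7w)$. Hence
\[
  A=\frac{2-1.3w-w^2-0.4(1-4w)(2+0.7w)}{1-t^2}
   =\frac{1.2+1.62w+0.12w^2}{0.84+0.64w}\le1.44+0.7w.
\]
After clearing the denominator and multiplying by $1250$, the last inequality
reads $410w^2-138w+12\ge0$. It holds because the discriminant $19044-19680$ is
negative.

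The function $(1+t)^{5/2}$ has a negative fourth derivative on $(-1,1)$, so it
lies below its cubic Taylor polynomial at $0$. The odd terms cancel in $B$,
leaving
\[
  B\le2+\tfrac{15}{4}t^2=2.6-2.4w.
\]

These two bounds give $5\cdot48A+2\cdot35B\le527.6<7\cdot75.4$, since the
terms in $w$ cancel. By the AM--GM inequality, $(48A)^5(35B)^2<75.4^7$.
Therefore
\[
  A^5B^2<1.571^5\cdot2.155^2<9.57\cdot4.645<44.5<1.72^7.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:eigen}
For every BMS channel $W$,
\[
  \frac{S(\Ws)^{5/7}+S(\Wp)^{5/7}}{2}\le0.86\,S(W)^{5/7}.
\]
\end{thm}

\begin{proof}
If $S(W)>0$, combine Lemmas~\ref{lem:reduce} and~\ref{lem:onevar}. For every
$W$, Lemmas~\ref{lem:children} and~\ref{lem:slack} give
\begin{equation}\label{eq:crude}
  S(\Ws)\le2T\cdot S(W)\qquad\text{and}\qquad S(\Wp)\le2Z\cdot S(W),
\end{equation}
which settles the case $S(W)=0$.
\end{proof}

\section{New Proof of $\mu\le4.63$}\label{sec:wrap}

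It remains to turn the eigenvalue into a code. The conversion in \cite{MHU16}
is stated for functions of $Z$ alone, so we carry it out for $S$. As there,
the first step is to make the power small.

\begin{lem}\label{lem:small}
Let $\alpha\coloneqq1/20000$. There is an absolute constant $C_0$ such that
$\E[S(W_n)^\alpha]\le C_0\cdot0.86^n$ for all BMS channels $W$ and all
$n\ge0$.
\end{lem}

\begin{proof}
Let $\delta\coloneqq2^{-2/\alpha}$ and $c\coloneqq\delta^{-5/7}$. We claim
that every BMS channel $W$ satisfies
\[
  \frac{S(\Ws)^\alpha+S(\Wp)^\alpha}{2}\le0.8\,S(W)^\alpha+c\,S(W)^{5/7}.
\]
If $S(W)>\delta$, the left side is at most $1$ and the last term exceeds $1$.
If $S(W)\le\delta$, then $\min(Z,T)^\alpha\le\delta^{\alpha/2}=1/2$. By
\eqref{eq:crude}, the left side is then at most
$\frac34\cdot2^\alpha S(W)^\alpha\le0.8\,S(W)^\alpha$. This proves the claim.

Theorem~\ref{thm:eigen} gives $\E[S(W_n)^{5/7}]\le0.86^n$. So the numbers
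$a_n\coloneqq\E[S(W_n)^\alpha]$ satisfy $a_0\le1$ and
$a_{n+1}\le0.8a_n+c\cdot0.86^n$. By induction, $a_n\le20c\cdot0.86^n$.
\end{proof}

\begin{thm}[Main theorem]
There is an absolute constant $C$ such that, for every BMS channel $W$ and
every $N=2^n$, some polar code of length $N$ with Ar\i kan's kernel has rate
at least $I(W)-CN^{-1/4.6}$ and SC block error probability at most $1/N$. In
particular, $\mu\le4.6<4.63$.
\end{thm}

\begin{proof}
Send information over the synthetic channels whose Bhattacharyya parameter is
at most $N^{-2}$. The block error probability is at most $N\cdot N^{-2}$, and
the rate is $R=\P\{Z(W_n)\le N^{-2}\}$.

Every other synthetic channel has $S>N^{-3}$ or $T\le N^{-1}$. In the latter
case its capacity is at most $N^{-1}$ by \eqref{eq:IT}. Conservation of
capacity, Markov's inequality, and Lemma~\ref{lem:small} now give
\[
  I(W)=\E[I(W_n)]
  \le R+\P\{S(W_n)>N^{-3}\}+N^{-1}
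  \le R+C_0N^{3\alpha}\,0.86^n+N^{-1}.
\]
Since $\log_2(1/0.86)>0.21759>1/4.6+3\alpha$, it follows that
$I(W)-R\le(C_0+1)N^{-1/4.6}$.

Finally, fix $P_{\mathrm e}\in(0,1)$. The code above meets this target when
$N\ge1/P_{\mathrm e}$. For smaller $N$, the code of rate zero suffices once
the constant is enlarged to at least $P_{\mathrm e}^{-1/4.6}$. Hence
$\mu\le4.6$.
\end{proof}

\section{Conclusions}

Replacing $1-Z$ by $T$ in the familiar potential $(Z(1-Z))^a$ makes serial and
parallel combination play symmetric roles, and it removes the need for lower
bounds on $Z(\Ws)$. The bound $\mu\le4.6$ then follows from classical
inequalities, one factorization, and two discriminants. We chose the constants
for ease of checking and made no attempt to keep $C$ small. The exact value of
$\mu$ over BMS channels is not determined here.

\end{document}
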